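\documentclass{amsart}
\usepackage{amssymb, enumitem, mathtools}
\setlist{itemsep=4pt, topsep=2pt, leftmargin=22pt}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}

\title{Infinitely many $e$-positive trees are not spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic symmetric function; $e$-positivity; caterpillar; the composition method; renewal process}
\subjclass[2020]{05E05, 05C05, 05C15, 60K05}

\begin{document}
\begin{abstract}
The infinite families of $e$-positive trees in the literature consist of paths and three-legged spiders. We construct infinite families with two branch vertices, the simplest being the caterpillars $C(m,\,5,\,m+3)$ with $m$ large and $m\not\equiv2\pmod 3$. We also show that such examples are rigid: if an $e$-positive caterpillar has exactly two branch vertices, both of degree three, and its ends are not too short, then the branch vertices lie within an absolute distance of each other. The positivity proof writes each $e$-coefficient as an expectation over a random composition and passes to a local limit, where two polynomial inequalities remain.
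\end{abstract}
\maketitle

\section{Introduction}

Stanley \cite{Sta95} attached to every graph $G$ its chromatic symmetric function $X_G$. He asked which graphs are \emph{$e$-positive}, meaning that $X_G$ has nonnegative coefficients in the basis of elementary symmetric functions. Several large classes are now known to have this property. Hikita \cite{Hik24} proved the Stanley--Stembridge conjecture, Vailaya \cite{Vai26} treated proper circular arc graphs, and Prabha and Pattekar \cite{PP26} treated graphs with no induced claw or net. All these graphs are claw-free, so the only trees among them are paths.

For trees, most known results are negative. Wolfgang \cite{Wol97} showed that a connected $e$-positive graph has a connected partition of every type. Using this criterion, Dahlberg, She and van Willigenburg \cite{DSv20} bounded the degrees in an $e$-positive tree, and they conjectured that no degree exceeds $3$. Zheng \cite{Zhe22} excluded degrees at least $6$. Tom \cite{Tom24} excluded degree $5$ and all four-legged spiders. Further necessary conditions appear in \cite{Li25,WW23}.

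Positive results are scarce. Paths are $e$-positive \cite{Sta95}, and so are the spiders $S(m+1,\,m,\,1)$; see \cite{DFv20}. Tang, Wang and Wang \cite{TWW24} added the spiders $S(4m+2,\,2m,\,1)$, and they report that only $51$ trees of order at most $19$ are $e$-positive. Call a vertex of degree at least $3$ a \emph{branch vertex}. To our knowledge, every infinite family of trees that has been shown or conjectured to be $e$-positive in the literature has at most one branch vertex; see \cite{TWW24,WW23,Zhe22}. This leaves open the possibility that all large $e$-positive trees are paths or spiders. We show that this is false.

For positive integers $l_0,\dots,l_r$, the \emph{caterpillar} $C(l_0,\dots,l_r)$ is built as follows. Take a path, choose $r$ vertices that divide it into segments with $l_0,\dots,l_r$ edges, and attach one new leaf to each chosen vertex. The result has $r$ branch vertices and order $l_0+\dots+l_r+r+1$. For instance, $C(a,b)=S(a,b,1)$.

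\begin{theorem}\label{thm:pos}
Let $c=3^{60i+1}$ for an integer $i\ge0$. For all sufficiently large $m$, the caterpillar $C(m,\,5,\,m+c)$ is $e$-positive if and only if its order $2m+c+8$ is coprime to $c^2-36$. In particular, for large $m$,
\[
C(m,\,5,\,m+3)\text{ is $e$-positive}\iff m\not\equiv2\pmod 3.
\]
\end{theorem}

It follows that the number of $e$-positive trees of order $n$ with two branch vertices tends to infinity as $n$ runs through the primes. Our second theorem explains why the middle segment in Theorem~\ref{thm:pos} has to stay short.

\begin{theorem}\label{thm:neg}
There is an absolute constant $K$ with the following property. Let $C(l_0,\dots,l_r)$ be $e$-positive of order $n$, where $r\ge2$ and $l_0,l_r\ge\sqrt n\log^2n$.
\begin{enumerate}
\item If $r=2$, then $l_1\le K$.
\item If $n$ is even and $n>K$, then $l_i<\sqrt n\log^2n$ for some $i$.
\end{enumerate}
\end{theorem}

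Thus at most $O(n^{3/2}\log^2n)$ of the $\Theta(n^2)$ caterpillars $C(l_0,l_1,l_2)$ of order $n$ are $e$-positive.

The proof of Theorem~\ref{thm:pos} starts from the composition method of Wang and Zhou \cite{WZ25}. As in \cite[Lemma~3.1]{TWW24}, we first sort the terms by their degree in $e_1$. We then treat the sum over all rearrangements of a partition as an expectation, where \cite{TWW24} constructs injections. Near the branch vertices a random rearrangement converges to a mixture of renewal processes, and the limiting expectation can be computed. We also compare a composition with its reverse, a symmetry that already underlies the $e$-positivity of $S(m+1,\,m,\,1)$.

The argument uses compactness and gives no explicit threshold for $m$. We do not settle the degree conjecture of \cite{DSv20}, and we do not know whether $e$-positive trees can have arbitrarily many branch vertices.

Section~\ref{sec:pre} collects the formulas that we need. Theorems~\ref{thm:pos} and~\ref{thm:neg} are proved in Sections~\ref{sec:pos} and~\ref{sec:neg}.

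\section{Preliminary}\label{sec:pre}

The chromatic symmetric function of a graph $G$ is $X_G=\sum_\kappa\prod_vx_{\kappa(v)}$, summed over the proper colorings $\kappa$. We abbreviate $X_t=X_{P_t}$, where $P_t$ is the path of order $t$. For a composition $I=i_1\dotsm i_l$ we put $e_I=e_{i_1}\dotsm e_{i_l}$. Let $\mathcal C_t$ be the set of compositions of $t$ with all parts at least $2$, and for such a composition let
\[
\omega_I=(i_1-1)\dotsm(i_l-1)
\quad\text{and}\quad
\rho_I=\frac{i_l}{i_l-1}.
\]

The first formula below is \cite[Proposition~5.3]{Sta95}. The second is the expansion in \cite[Table~1]{SW16}, with compositions read backward.

\begin{lemma}[Stanley; Shareshian and Wachs]\label{lem:path}
Let $E(z)=\sum_{k\ge0}e_kz^k$ and $F(z)=1-\sum_{k\ge2}(k-1)e_kz^k$. Then $\sum_{t\ge0}X_tz^t=E(z)/F(z)$. For $t\ge1$, we have $X_t=U_t+e_1V_{t-1}$, where
\[
U_t=\sum_{I\in\mathcal C_t}\rho_I\omega_Ie_I
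\quad\text{and}\quad
V_t=\sum_{I\in\mathcal C_t}\omega_Ie_I.
\]
\end{lemma}

We use one case of the triple-deletion rule \cite[Section~3]{OS14}.

\begin{lemma}[Orellana and Scott]\label{lem:OS}
Let $x$ be a leaf of $G$ with neighbor $v$, and let $w\ne x$ be a neighbor of $v$. Let $G'$ be obtained from $G$ by replacing the edge $vw$ with $xw$. Then
\[
X_G=X_{G'}+e_1X_{G-x}-X_{G'-vx}.
\]
\end{lemma}

For $G=C(l_0,\dots,l_r)$ of order $n$, define $0=s_0<s_1<\dots<s_{r+1}=n$ by $s_{i+1}-s_i=l_i+1$. Applying Lemma~\ref{lem:OS} to each attached leaf gives
\begin{equation}\label{eq:chain}
X_G\equiv\sum_{0=i_0<i_1<\dots<i_k=r+1}(-1)^{k-1}\prod_{j=1}^kX_{s_{i_j}-s_{i_{j-1}}}\pmod{e_1}.
\end{equation}

Finally, we recall \cite[Proposition~1.3.3]{Wol97}.

\begin{lemma}[Wolfgang]\label{lem:Wol}
If $G$ is connected, $e$-positive and of order $n$, then for every $\lambda\vdash n$ the vertices of $G$ can be partitioned into connected sets of sizes $\lambda_1,\lambda_2,\dots$.
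\end{lemma}

\section{Establishing the \texorpdfstring{$e$}{e}-positivity of caterpillars \texorpdfstring{$C(m,\,5,\,m+c)$}{C(m,5,m+c)}}\label{sec:pos}

In this section $c=3^{60i+1}$ is fixed, and
\[
G=C(m,\,5,\,m+c),\qquad a=m+1,\qquad b=a+c,\qquad n=a+6+b.
\]
Note that $c\equiv3$ modulo each of $5$, $7$, $11$ and $13$.

Let $I$ be a composition with all parts at least $2$. We call an integer $x$ a \emph{cut} of $I$ if $a+x$ is a partial sum of $I$. No two cuts are consecutive integers. Define
\[
(f_x,\,g_x)=\begin{cases}
\bigl(-\frac1{k-1},\,0\bigr),&\text{if $x$ is a cut and the part ending there is $k$},\\[3pt]
(1,\,1),&\text{if $x$ is not a cut},
\end{cases}
\]
and put
\[
\Gamma_0=f_0f_6,\qquad
\Gamma_1=g_{-1}f_5+f_0g_5,\qquad
\Gamma_2=g_{-1}g_4.
\]
Given a partition $\lambda$ with no part $1$, we let $I$ be a uniformly random ordering of its parts, and we write $\E$ for the expectation.

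\begin{lemma}\label{lem:W}
Let $W_0=\rho_I\Gamma_0$ and $W_1=\rho_I\Gamma_1+\Gamma_0$. The caterpillar $G$ is $e$-positive if and only if $\E W_j\ge0$ for each $j\in\{0,1\}$ and each $\lambda\vdash n-j$ with no part $1$.
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:OS} to both attached leaves, we obtain
\begin{multline*}
X_G=X_n+2e_1X_{n-1}+e_1^2X_{n-2}-X_a(X_{b+6}+e_1X_{b+5})\\
-(X_{a+6}+e_1X_{a+5})X_b+X_aX_6X_b.
\end{multline*}
For a function $\Gamma$ on compositions, write
\[
\langle\Gamma\rangle_t=\sum_{I\in\mathcal C_t}\Gamma(I)\rho_I\omega_Ie_I+e_1\sum_{I\in\mathcal C_{t-1}}\Gamma(I)\omega_Ie_I.
\]
Both $1-f_x$ and $1-g_x$ vanish unless $I$ has a prefix $J$ of size $a+x$, in which case they equal $\rho_J$ and $1$. Hence Lemma~\ref{lem:path} gives
\begin{align*}
\langle f_0f_6\rangle_n&=X_n-U_aX_{b+6}-U_{a+6}X_b+U_aU_6X_b,\\
\langle g_{-1}f_5\rangle_{n-1}&=X_{n-1}-V_{a-1}X_{b+6}-U_{a+5}X_b+V_{a-1}U_6X_b,\\
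\langle f_0g_5\rangle_{n-1}&=X_{n-1}-U_aX_{b+5}-V_{a+5}X_b+U_aV_5X_b,\\
\langle g_{-1}g_4\rangle_{n-2}&=X_{n-2}-V_{a-1}X_{b+5}-V_{a+4}X_b+V_{a-1}V_5X_b.
\end{align*}
Adding these with the weights $1,e_1,e_1,e_1^2$, we find
\[
X_G=\langle\Gamma_0\rangle_n+e_1\langle\Gamma_1\rangle_{n-1}+e_1^2\langle\Gamma_2\rangle_{n-2}
=\sum_{j=0}^3e_1^j\sum_{I\in\mathcal C_{n-j}}W_j\,\omega_Ie_I,
\]
where $W_2=\rho_I\Gamma_2+\Gamma_1$ and $W_3=\Gamma_2\ge0$.

Since $\omega_I$ does not depend on the order of the parts, it remains to check that $W_2\ge0$. If $5$ is a cut, then $W_2=g_{-1}(\rho_I+f_5)\ge0$. Otherwise $W_2\ge g_{-1}+f_0\ge0$, because $f_0<0$ forces $g_{-1}=1$.
\end{proof}

We will show that $\liminf\E W_j>0$ along every sequence of partitions with $m\to\infty$. We may pass to subsequences freely. Let $N$ be the number of parts of $\lambda$. We begin with the case that $N$ is bounded, which rests on an elementary inequality.

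\begin{lemma}\label{lem:interval}
Let $z_0,\dots,z_t$ all equal $1$, with at most two exceptions, which lie in $[-1,0]$. Then
\[
\Sigma=\sum_{i\le l,\ z_i=1}z_iz_{i+1}\dotsm z_l\ge0.
\]
The inequality is strict if some $z_i$ equals $1$ and every $z_i$ is at least $-1/2$.
\end{lemma}
\begin{proof}
Appending a zero does not change $\Sigma$. So we may assume that the sequence is $1^x,-\alpha,1^y,-\beta,1^z$ with $\alpha,\beta\in[0,1]$. Then
\[
2\Sigma=x(x+1)+y(y+1)+z(z+1)-2\alpha x(y+1)-2\beta y(z+1)+2\alpha\beta x(z+1).
\]
This is affine in each of $\alpha$ and $\beta$, and it is nonnegative at $(0,0)$. At $(1,0)$, $(0,1)$ and $(1,1)$ it takes the values
\[
(x-y)(x-y-1)+z(z+1),\quad
x(x+1)+(y-z)(y-z-1),\quad
(x-y+z)(x-y+z+1),
\]
which are nonnegative for integers $x,y,z$. If $\alpha,\beta\le1/2$, then $2\Sigma\ge x^2+y^2+z^2-xy-yz$, and this form is positive definite.
\end{proof}

\begin{lemma}\label{lem:few}
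If $N$ is bounded, then $\liminf\E W_j>0$ for $j=0,1$.
\end{lemma}
\begin{proof}
We may assume that $N$ is constant and that every part is either constant or tends to infinity. Call these parts \emph{small} and \emph{large}. We may also assume that, for each set of parts, its sum minus $a$ is constant or tends to $\pm\infty$. Suppose that there are $t$ small parts, with sum $\sigma$.

Let $\Gamma$ be one of the products $f_0f_6$, $g_{-1}f_5$ and $f_0g_5$. Fix an order of the large parts and an order of the small parts. We claim that the sum of $\Gamma$ over all shuffles of the two orders has a nonnegative limit.

If no prefix of the large parts has sum $a+O(1)$, then eventually $\Gamma=1$ for every shuffle. Otherwise there is exactly one such prefix. Suppose that it has $u$ parts and sum $L$, and is followed by $v$ large parts. Then $u,v\ge1$. For $0\le i\le t$, let $x_i$ be $L-a$ plus the sum of the first $i$ small parts. The bounded cuts of a shuffle are $x_i,\dots,x_l$ for some $i\le l$, and the number of shuffles with given $i$ and $l$ is
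\begin{equation}\label{eq:shuffle}
\binom{i+u-1}{u-1}\binom{t-l+v-1}{v-1}.
\end{equation}
Put $z_i=1$ if $x_i$ is not a subscript in $\Gamma$. Put $z_i=-1/(k-1)$ if $f_{x_i}$ is a factor of $\Gamma$, $i\ge1$, and the $i$th small part is $k$. Put $z_i=0$ otherwise. The first bounded cut $x_i$ ends a large part. Therefore $\Gamma$ tends to $z_i\dotsm z_l$ if $z_i=1$, and to $0$ if not.

The first factor in \eqref{eq:shuffle} is nondecreasing in $i$, and the second is nonincreasing in $l$. Writing each factor as a sum of its increments, we express the limit as a nonnegative combination of the sums $\Sigma$ of Lemma~\ref{lem:interval} for blocks of consecutive terms of $z_0,\dots,z_t$. The full sequence has coefficient $1$. This proves the claim. It also shows that the limit is positive if the full sequence satisfies the strictness condition of Lemma~\ref{lem:interval}.

The claim did not use the exact size of $\lambda$, so it still holds after one small part is deleted. If the last part of $I$ is large, then $\rho_I-1\to0$. Conditioning on the last part, we deduce that $\lim\E(\rho_I-1)\Gamma\ge0$. It therefore suffices to find one product $\Gamma$ occurring in $W_j$ and one pair of orders with a positive limit. Start from any order of the large parts. We may assume that it has a prefix of sum $L=a+O(1)$.

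For $j=1$, list the parts $2$ first among the small parts. Take $\Gamma=f_0f_6$ if $x_0$ is odd, and $\Gamma=g_{-1}f_5$ if $x_0$ is even. Then $z_0=1$, and $z_i=1$ whenever the $i$th small part is $2$. So the strictness condition holds.

For $j=0$, take $\Gamma=f_0f_6$. If $x_t=L+\sigma-a$ is odd, list the parts $2$ last. Otherwise reverse the order of the large parts and list the parts $2$ first. The new value of $x_0$ is $n-L-\sigma-a=c+6-x_t$, which is odd. In both cases the strictness condition holds as before.
\end{proof}

Now suppose that $N\to\infty$. By a diagonal argument, we may assume that the limits
\[
p_k=\lim\frac{\#\{\text{parts of $\lambda$ equal to $k$}\}}N
\quad\text{and}\quad
q(x)=\lim\Pr(x\text{ is a cut})
\]
exist for all $k\ge2$ and $x\in\mathbb Z$. Reversal preserves the distribution of $I$. For $\lambda\vdash n-j$ this gives
\begin{equation}\label{eq:mirror}
q(x)=q(c+6-j-x).
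\end{equation}

When $p=(p_k)$ is a probability distribution with finite mean, we write
\[
\mu=\sum_kkp_k,\qquad
\rho=\sum_k\frac k{k-1}\,p_k,\qquad
d=\gcd\{k\colon p_k>0\}.
\]
For a residue class $x$ modulo $d$, let $\E_x$ denote expectation for the stationary renewal process on $x+d\mathbb Z$. In this process all cuts lie in the class $x$, and each point of the class is a cut with probability $d/\mu$. Given a cut, the parts on both sides of it are independent with distribution $p$.

\begin{lemma}\label{lem:limit}
If $N\to\infty$, then one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For all fixed $x$ and $k$, the probability that a part $k$ begins at the cut $x$ tends to $0$.
\item The sequence $p$ is a probability distribution with finite mean, and $q$ has period $d$. The numbers $\pi_x=q(x)\mu/d$ satisfy $\pi_\infty\coloneqq1-\sum_{x\bmod d}\pi_x\ge0$, and
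\begin{align*}
\lim\E W_0&=\rho\Bigl(\pi_\infty+\sum_{x\bmod d}\pi_x\,\E_x\Gamma_0\Bigr),\\
\lim\E W_1&=(2\rho+1)\pi_\infty+\sum_{x\bmod d}\pi_x\,\E_x(\rho\Gamma_1+\Gamma_0).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:pattern}
\Pr(\text{$x$ is a cut and is followed by the parts $k_1,\dots,k_l$})\to q(x)\,p_{k_1}\dotsm p_{k_l}.
\end{equation}
Reveal the parts from the left until their sum is at least $a+x$. The remaining parts are still in uniformly random order. If $x$ is a cut, their sum is $n/2+O(1)$. For fixed $h$, the last $h$ parts of $I$ have expected sum at most $hn/N=o(n)$. So the probability that $x$ is a cut and fewer than $h$ parts remain tends to $0$.

Fix $k$ and $\varepsilon>0$. Consider the event that, for some $t\ge h$, the proportion of parts $k$ among the last $t$ parts differs by more than $\varepsilon$ from their proportion in $\lambda$. By Hoeffding's inequality for sampling without replacement \cite[Theorems~1 and~4]{Hoe63}, it has probability at most $\sum_{t\ge h}2e^{-2\varepsilon^2t}$. Letting $h\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:pattern}.

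The same argument shows that prescribing also the last part of $I$ to be $k$ multiplies the limit by $p_k$. By symmetry, \eqref{eq:pattern} holds with ``preceded'' in place of ``followed''.

If $p=0$, then (A) holds. Otherwise define $d$ as above. Computing in two ways the probability that $x$ and $x+k$ are successive cuts, we get $q(x)p_k=q(x+k)p_k$. Thus $q$ has period $d$. Put $T_i=1-\sum_{k\le i}p_k$. The events that $-i$ is the largest nonpositive cut are disjoint, and $T_i$ depends only on $\lfloor i/d\rfloor$. Hence
\[
1\ge\sum_{i\ge0}q(-i)T_i=\frac1d\Bigl(\sum_{x\bmod d}q(x)\Bigr)\sum_{i\ge0}T_i.
\]
If $\sum_iT_i=\infty$, then $q=0$ and (A) holds. Otherwise $p$ is a probability distribution with mean $\mu=\sum_iT_i$, and $\pi_\infty\ge0$.

In this last case, the limit in \eqref{eq:pattern} is the probability of the same event in a mixture: with probability $\pi_x$ the cuts form the stationary process on the class $x$, and with probability $\pi_\infty$ there are no cuts. Since $\sum_kp_k=1$, finitely many such events account for all but an arbitrarily small part of the probability that $[-1,6]$ contains a cut. Therefore $(\Gamma_0,\Gamma_1)$ converges in distribution to its value in the mixture, asymptotically independently of the last part. This gives (B).
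\end{proof}

The residue classes need not be equally likely. The next lemma prevents the cuts from concentrating on one of them.

\begin{lemma}\label{lem:LO}
In case \textup{(B)} with $j=0$, let $d'$ be a divisor of $d$ that does not divide $n$. For every integer $y$, the sum of $\pi_x$ over the classes $x\equiv y\pmod{d'}$ is at most $7/8$.
\end{lemma}
\begin{proof}
Regard the parts of $I$ as intervals that tile $[0,n]$. Let $B$ be the event that both ends of the part containing $a+\frac12$ are congruent to $a+y$ modulo $d'$. By \eqref{eq:pattern}, the sum in question is at most $\liminf\Pr(B)$.

Let $k$ be a smallest part of $\lambda$ that is not divisible by $d'$. We generate $I$ by ordering the other parts into a random composition $J$ and inserting $k$ in one of the $N$ places. If $B$ occurs, then this part lies entirely on one side of $a+\frac12$.
\begin{itemize}
\item If it lies on the right, the part of $J$ containing $a+\frac12$ has both ends congruent to $a+y$.
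\item If it lies on the left, the part of $J$ containing $a-k+\frac12$ has both ends congruent to $a+y-k$.
\end{itemize}
No $J$ has both properties. Otherwise the parts of $J$ between these two parts would have a sum that is smaller than $k$ and not divisible by $d'$, contrary to the choice of $k$.

Let $0\le i<N/4$. By Markov's inequality, with probability at least $1-4i/N-o(1)$ the first $i$ parts and the last $i$ parts of $J$ each have sum at most $a$. In that case, inserting $k$ after the first $i$ parts cannot put it on the right, and inserting it before the last $i$ parts cannot put it on the left. So $B$ fails for at least one of these two insertions. Therefore
\[
1-\Pr(B)\ge\frac1N\sum_{0\le i<N/4}\Bigl(1-\frac{4i}N\Bigr)-o(1)=\frac18-o(1).\qedhere
\]
\end{proof}

Suppose that $d$ divides $6$. Expanding $f_0f_6$ in terms of $1-f_0$ and $1-f_6$, we find
\begin{equation}\label{eq:psi}
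\E_0\Gamma_0=1-\frac{d\rho}\mu(2-u),
\quad\text{where}\quad
u=2p_2^3+\frac32p_3^2+\frac{10}3p_2p_4+\frac65p_6.
\end{equation}
Here $u=\sum_{J\in\mathcal C_6}\rho_J\,p_{j_1}p_{j_2}\dotsm$, so $0\le u\le2$. The following two inequalities are the heart of the proof. The first is nearly tight: at $(p_2,p_3)=(0.6,\,0.4)$ its two sides are $2.4$ and $2.3904$.

\begin{lemma}\label{lem:ineq}
Let $p$ be a probability distribution on $\{2,3,\dots\}$ with finite mean.
\begin{enumerate}
\item We have $\mu>\rho(2-u)$. In particular, $\E_0\Gamma_0>0$ if $d=1$.
\item If $d=3$, then $8\mu>21\rho(2-u)$, that is, $\E_0\Gamma_0>-1/7$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Moving all the mass of $\{6,7,\dots\}$ to $5$ does not increase $\mu$ or $u$, and does not decrease $\rho$. So we may assume that $p$ is supported on $\{2,3,4,5\}$. Then
\[
\Delta\coloneqq\mu-\rho(2-u)=-2p_2+\frac43p_4+\frac52p_5+\rho u.
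\]
Put $x=p_2$ and $y=p_4+p_5$. We have $\rho u\ge\frac32p_3^2\ge\frac43p_3-\frac8{27}$. If $x\le1/4$, this gives
\[
\Delta\ge-2x+\frac43(1-x)-\frac8{27}>0.
\]

Let $x>1/4$. Then $\rho\ge\frac54+\frac34x>\frac{23}{16}$, so $\frac43+\frac{10}3\rho x>\frac52$. Put $R=(3+x)/2$ and $Q=2x^3+\frac32(1-x)^2$. Since $\rho\ge R-y/4$ and $R\ge3/2$,
\begin{align*}
\Delta&\ge-2x+\frac52y+\Bigl(R-\frac y4\Bigr)\Bigl(2x^3+\frac32(1-x-y)^2\Bigr)\\
&\ge(RQ-2x)+\Bigl(\frac52-3R(1-x)-\frac Q4\Bigr)y+\frac94y^2.
\end{align*}
Write $x=0.6+\xi$, where $-0.35<\xi\le0.4$. With exact decimals,
\begin{align*}
RQ-2x&=0.0096+0.064\xi+9.66\xi^2+6.15\xi^3+\xi^4\ge0.0096+0.064\xi+7\xi^2,\\
\tfrac52-3R(1-x)-\tfrac Q4&=0.172+4.56\xi+0.225\xi^2-0.5\xi^3\ge4.56\xi.
\end{align*}
As $4.56\xi y+\frac94y^2\ge-3\xi^2$, we obtain $\Delta\ge0.0096+0.064\xi+4\xi^2>0$.

(2) Put $x=p_3$ and $y=p_6$. Then $\mu\ge3(3-2x-y)$ and $\rho\le\frac98+\frac38x+\frac3{40}y$. It suffices to show the positivity of
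\[
H(x,y)=8(3-2x-y)-7\Bigl(\frac98+\frac38x+\frac3{40}y\Bigr)\Bigl(2-\frac32x^2-\frac65y\Bigr).
\]
For $x,y\ge0$ we have $\partial H/\partial y\ge-8-1.05+9.45>0$. Moreover,
\[
16H(x,0)=7x(3x-2)^2+(273x^2-368x+132),
\]
and the last quadratic has negative discriminant.
\end{proof}

\begin{lemma}\label{lem:W0}
If $N\to\infty$ and $n$ is coprime to $c^2-36$, then $\liminf\E W_0>0$.
\end{lemma}
\begin{proof}
In case (A), a fixed interval contains at most one cut with probability tending to $1$, and $f_x-g_x\to0$ in probability. By \eqref{eq:mirror}, we have $q(0)=q(c+6)$ and $q(6)=q(c)$. The four positions are distinct because $c$ is odd. Hence
\[
\liminf\E W_0\ge1-q(0)-q(6)\ge1/2.
\]

In case (B), call the classes of $0$ and $6$ modulo $d$ \emph{bad}, and let $\beta$ be the sum of $\pi_x$ over the bad classes. For any other class, $\Gamma_0=1$. Let $\psi$ be the minimum of $\E_x\Gamma_0$ over the bad classes. By Lemma~\ref{lem:limit}, it suffices to show that
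\[
1-\beta+\beta\psi>0.
\]
Note that $\psi\ge-1/(d-1)$ for $d\ge2$. By \eqref{eq:mirror}, the classes $0$ and $6$ have the same masses as their \emph{mirrors} $c+6$ and $c$.
\begin{enumerate}
\item If $d=1$, then $\psi>0$ by Lemma~\ref{lem:ineq}.
\item If $d$ is even, the mirrors are odd and thus not bad, so $\beta\le1/2$. Moreover $\psi>-1$. Indeed, if $p_2>0$ then $f_0=f_6=-1$ with positive probability, and if $p_2=0$ then $\Gamma_0\ge-1/3$.
\item If $d$ is an odd multiple of $3$, then $\beta\le7/8$ by Lemma~\ref{lem:LO} with $d'=3$. We have $\psi>-1/7$, by Lemma~\ref{lem:ineq} if $d=3$ and by the general bound if $d\ge9$.
\item Suppose that $d>1$ is coprime to $6$. Then $d\nmid c$. If $d$ divides neither $c+6$ nor $c-6$, no mirror is bad, so $\beta\le1/2$ and $\psi\ge-1/4$. Otherwise $d$ divides exactly one of them. Then $d\nmid n$. Also $d\ge17$, because $c\pm6$ is coprime to $5\cdot7\cdot11\cdot13$. One bad class $x$ is its own mirror, and the mirror of the other is not bad. By Lemma~\ref{lem:LO},
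\[
\beta\le\pi_x+\frac{1-\pi_x}2\le\frac{15}{16},
\quad\text{while}\quad\psi\ge-\frac1{16}.
\]
\end{enumerate}
The desired inequality holds in every case.
\end{proof}

\begin{lemma}\label{lem:W1}
If $N\to\infty$, then $\liminf\E W_1>0$.
\end{lemma}
\begin{proof}
In case (A), with probability tending to $1$ there is at most one cut in $[-1,6]$. Then one of $f_0f_6$ and $g_{-1}f_5$ equals $1$, and the negative terms of $W_1$ tend to $0$ in probability. Thus $\liminf\E W_1\ge1$.

In case (B), put $\varphi_x=\E_x(\rho\Gamma_1+\Gamma_0)$, and note that $\rho>1$. Since $f_y\ge2g_y-1$ and $g_{-1}+g_0\ge1$,
\[
\Gamma_1\ge2g_5(g_{-1}+g_0)-g_{-1}-g_5\ge g_5-g_{-1}.
\]
By stationarity, it follows that $\E_x\Gamma_1\ge0$ whenever $d$ divides $6$.

If $d=1$, then $\varphi_0>0$ by Lemma~\ref{lem:ineq}.

Let $d=2$. On the odd class $\Gamma_0=1$, so $\varphi_1\ge1$. On the even class $\Gamma_1=1+f_0$ and $\E_0f_0=\E_0f_6$. Hence
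\[
\varphi_0\ge\E_0(\Gamma_1+\Gamma_0)=\frac12\,\E_0\bigl((1+f_0)(1+f_6)+1+\Gamma_0\bigr)>0,
\]
since $\E_0\Gamma_0>-1$ as in the proof of Lemma~\ref{lem:W0}.

Let $d\ge3$. Then $\rho\le3/2$ and $f_y\ge-1/2$ for all $y$. We distinguish which of $0$ and $5$ lie in the class $x$.
\begin{itemize}
\item If $5$ does not, then $\Gamma_1=g_{-1}+f_0\ge1/2$ and $\Gamma_0\ge-1/2$. So $\varphi_x>0$.
\item If $5$ does and $0$ does not, then $\Gamma_0=1$ and $\Gamma_1\ge-1/2$. So $\varphi_x\ge1/4$.
\item If both do, then $d=5$ and $\Gamma_0,\Gamma_1\ge-1/4$. So $\varphi_0>-1$. By \eqref{eq:mirror} and $c\equiv3\pmod5$, we have $\pi_0=\pi_3$. The class $3$ contains none of $-1,0,5,6$, so $\varphi_3=2\rho+1>3$.
\end{itemize}
By Lemma~\ref{lem:limit}, the limit of $\E W_1$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Suppose that $G$ fails to be $e$-positive for infinitely many $m$ with $n$ coprime to $c^2-36$. By Lemma~\ref{lem:W}, there are $j\in\{0,1\}$ and a sequence of partitions with $m\to\infty$ and $\E W_j<0$. Along a subsequence, $N$ is bounded or tends to infinity. This contradicts Lemma~\ref{lem:few}, \ref{lem:W0} or~\ref{lem:W1}.

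Conversely, let $k$ be a prime that divides both $n=2a+6+c$ and $(c+6)(c-6)$. Then $k$ is odd, so it divides $s_1=a$ or $s_2=a+6$. Say $k\mid s_i$, and let $v$ be the $i$th branch vertex. There are $s_i-1$ vertices on the left of $v$. In a partition of $G$ into connected sets of size $k$, the set containing $v$ would contain at least $k-1$ of them, as well as the leaf attached to $v$. This is impossible, so $G$ is not $e$-positive by Lemma~\ref{lem:Wol}.
\end{proof}

\section{Excluding caterpillars with distant branch vertices}\label{sec:neg}

Let $G=C(l_0,\dots,l_r)$ have order $n$, with $r\ge2$. Regard $X_G$ as a polynomial in $e_1,e_2,\dots$. If $G$ is $e$-positive, this polynomial and its partial derivatives are nonnegative at every nonnegative point. We test them near the point
\begin{equation}\label{eq:point}
e_2=1-\varepsilon\theta,\qquad e_3=\varepsilon\theta/2,\qquad e_k=0\ \text{ for all other $k\ge1$},
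\end{equation}
where $\varepsilon\to0$ and $\theta=1-\varepsilon$. The negative term will come from one further part $s$, slightly shorter than the smallest distance between branch vertices.

At the point \eqref{eq:point}, we have $F(z)=(1-z)(1+\theta z)(1+\varepsilon z)$. Put
\[
\mu=-F'(1)=2+\varepsilon\theta,\qquad
\kappa=\frac{E(1)}\mu,\qquad
\phi=1-\kappa\sim\frac{3\varepsilon}4.
\]
For $s\to\infty$, let $u_t$ and $(s-1)v_t$ be the values of $X_t$ and $\partial X_t/\partial e_s$ at this point. By Lemma~\ref{lem:path},
\[
\sum_tu_tz^t=\frac EF
\quad\text{and}\quad
\sum_tv_tz^{t-s}=\frac E{F^2}+\frac1{(s-1)F}.
\]
In the disk $|z|\le2$, these functions have poles only at $1$ and $-1/\theta$. The second one tends to $\frac12(1-z)^{-2}+\frac12(1+z)^{-2}$ uniformly on $|z|=2$, and its principal parts converge as well. Cauchy's formula therefore gives $u_t=\kappa+O(\theta^t)$ and, uniformly in $h\ge0$,
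\begin{equation}\label{eq:v}
v_{s+h}=Ah+B+(A'h+B')(-\theta)^h+o(2^{-h}),
\end{equation}
where $A,B,A',B'\to1/2$. Also $v_t=0$ for $t<s$.

Let $D$ be the smallest of the \emph{inner gaps} $l_1+1,\dots,l_{r-1}+1$. Let $w$ be the smallest of all the gaps $l_0+1,\dots,l_r+1$.

\begin{lemma}\label{lem:derivative}
Put $\varepsilon=10(\log n)/w$. Suppose that the inner gaps have the same parity, and that $n\varepsilon^3+rD\varepsilon^2\to0$ as $n\to\infty$. Then $G$ is not $e$-positive for large $n$.
\end{lemma}
\begin{proof}
For large $n$ we have $\theta^w\le n^{-10}$ and $\phi\ge1/n$. Let $h$ be an odd integer nearest to $1/\varepsilon$, and let $s=D-h$. Then $h=o(D)$ and $s\to\infty$. Define
\[
L_0=R_{r+1}=1,\qquad
L_j=-\sum_{i<j}L_iu_{s_j-s_i},\qquad
R_j=-\sum_{i>j}u_{s_i-s_j}R_i\qquad(1\le j\le r).
\]
Differentiating \eqref{eq:chain}, we obtain
\begin{equation}\label{eq:deriv}
\frac1{s-1}\frac{\partial X_G}{\partial e_s}=\sum_{0\le i<j\le r+1}L_i\,v_{s_j-s_i}R_j.
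\end{equation}

Put $Z_j=L_0+\dots+L_j$ and $Z_j'=R_j+\dots+R_{r+1}$. Since $u_{s_j-s_i}=\kappa+O(n^{-10(j-i)})$, the bounds $|L_i|\le2\phi^{i-1}$ for $i<j$ imply
\[
L_j=-\kappa Z_{j-1}+O(n^{-8}\phi^j)
\quad\text{and}\quad
Z_j=\phi Z_{j-1}+O(n^{-8}\phi^j).
\]
By induction and symmetry, uniformly for $1\le j\le r$,
\[
Z_j\sim\phi^j,\qquad L_j\sim-\phi^{j-1},\qquad Z_j'\sim\phi^{r+1-j},\qquad R_j\sim-\phi^{r-j}.
\]

Write $v_t=A(t-s)+B+\eta_t$. The linear part contributes to \eqref{eq:deriv} the amount
\[
A\sum_{i=0}^r(s_{i+1}-s_i)Z_iZ_{i+1}'+(B-As)\sum_{j=1}^{r+1}Z_{j-1}R_j=O(n\phi^r+rD\phi^{r-1}).
\]
We estimate the terms $L_i\eta_{s_j-s_i}R_j$ by \eqref{eq:v}.
\begin{itemize}
\item Suppose that $k=j-i-1\ge1$. The interval from $s_i$ to $s_j$ contains an inner gap, so $s_j-s_i-s\ge kw$. The term is $O(n^{1-10k}\phi^{r-k-2})=O(n^{-6}\phi^r)$. There are at most $n^2$ such terms.
\item For the two outer gaps we have $\eta=O(D)$, and the terms are $O(D\phi^{r-1})$.
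\item Every inner gap exceeds $s$ by a positive odd number, so $\eta<0$, while $L_iR_{i+1}\sim\phi^{r-2}$. For the smallest inner gap, $\eta_D\sim-h\theta^h/2\le-1/(6\varepsilon)$.
\end{itemize}
Thus \eqref{eq:deriv} is at most $\varepsilon^{-1}\phi^{r-2}\bigl(-\frac17+O(n\varepsilon^3+rD\varepsilon^2)\bigr)$, which is eventually negative.
\end{proof}

When the ends are much longer than the middle, a single derivative no longer suffices. We give $e_s$ a small positive value instead.

\begin{lemma}\label{lem:value}
If $r=2$, $D$ is sufficiently large, and $l_0,l_2\ge D^{5/4}$, then $G$ is not $e$-positive.
\end{lemma}
\begin{proof}
Take $\varepsilon=D^{-9/10}$ and $x=D^{-2}$. Let $h$ be an odd integer nearest to $\sqrt D$, and let $s=D-h$. Modify \eqref{eq:point} by setting $e_s=x/(s-1)$, and mark values at the new point with a tilde. Then $\tilde F=F-xz^s$.

On the circle $|z|=1+1/D$, we have $|F|\ge1/(3D)$ and $|xz^s|\le3/D^2$. The only zero of $F$ inside the circle is $1$. By Rouch\'e's theorem, $\tilde F$ has exactly one zero $\zeta$ there, and $0<\zeta<1$ since $\tilde F(1)<0$. By Cauchy's formula,
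\begin{equation}\label{eq:tilde}
\zeta^t\tilde u_t=\tilde\kappa+O\bigl(D(1+1/D)^{-t}\bigr),
\quad\text{where }\tilde\kappa=\frac{\tilde E(\zeta)}{-\zeta\tilde F'(\zeta)}.
\end{equation}
The equation $F(\zeta)=x\zeta^s$ gives $\zeta=1-x/\mu+O(Dx^2)$. Consequently,
\[
\zeta^D=1-\frac{Dx}\mu+O(D^{-2})
\quad\text{and}\quad
\tilde\kappa=\kappa\Bigl(1-\frac{sx}\mu\Bigr)+O(D^{-2}).
\]
Since $2s>D$, we have $\tilde u_D=u_D+xv_D$ exactly. Since $h$ is odd and $\theta^h\to1$, \eqref{eq:v} gives $v_D=o(h)$. Therefore
\[
\zeta^D\tilde u_D-\tilde\kappa=-\frac{\kappa hx}\mu+o(hx)\sim-\frac12D^{-3/2},
\quad\text{while}\quad
(1-\tilde\kappa)^2=O(D^{-9/5}).
\]
Every factor in \eqref{eq:chain} other than $X_D$ has index at least $D^{5/4}$. By \eqref{eq:tilde},
\begin{align*}
\zeta^n\tilde X_G&=\tilde\kappa-2\tilde\kappa^2+\tilde\kappa^2\zeta^D\tilde u_D+o(D^{-2})\\
&=\tilde\kappa(1-\tilde\kappa)^2+\tilde\kappa^2(\zeta^D\tilde u_D-\tilde\kappa)+o(D^{-2}),
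\end{align*}
which is negative for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Suppose that (1) fails for every $K$. Then there is a sequence of counterexamples with $r=2$ and $D\to\infty$. If $D<n^{2/5}$, then $l_0,l_2\ge\sqrt n>D^{5/4}$, and Lemma~\ref{lem:value} applies. If $D\ge n^{2/5}$, then $w\ge n^{2/5}$, and either $w=D$ or $w\ge\sqrt n\log^2n$. For $\varepsilon=10(\log n)/w$ this gives $n\varepsilon^3\to0$ and $D\varepsilon^2\to0$, and Lemma~\ref{lem:derivative} applies. Either way we reach a contradiction.

Suppose that (2) fails for every $K$. Then there is a sequence of counterexamples of even order $n\to\infty$ with $w\ge\sqrt n\log^2n$. By Lemma~\ref{lem:Wol}, each has a perfect matching, which must match every branch vertex with its attached leaf. Hence all inner gaps are even. Since $rD\le2n$ and $n\varepsilon^2\to0$, Lemma~\ref{lem:derivative} again gives a contradiction.
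\end{proof}

\end{document}
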